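\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Char}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pm}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{Infinite Dimensional Point Symmetry Algebras\\ of Difference Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Point symmetries of a differential equation can survive discretization if they are allowed to move the lattice. We determine how far this extends to infinite dimensional symmetry algebras. For any stencil, any lattice and any number of variables, the analytic point symmetries of a difference scheme are, near a generic point, finite sums of fixed vector fields multiplied by constants or by arbitrary functions. These functions are never differentiated and satisfy no equations. We deduce a necessary and sufficient condition for a partial differential equation to have a discretization with infinitely many point symmetries. For elliptic and evolution equations, and for the Liouville and Kadomtsev--Petviashvili equations, exactly the finite dimensional subalgebras can be preserved. For the Navier--Stokes and Euler equations the same is true modulo shifts of the pressure.
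\end{abstract}

\tableofcontents

\section{Introduction}

Many of the basic equations of mathematical physics have infinite dimensional Lie point symmetry algebras. Linear equations have the superposition principle, integrable equations in $2+1$ dimensions have Kac--Moody--Virasoro algebras, and an incompressible fluid can be described in an arbitrarily accelerated frame.

The review of Levi and Winternitz \cite{LW} presents two ways of carrying symmetries over to difference equations. One keeps the lattice fixed and gives up the point character of the transformations. The other keeps point transformations and lets them act on the lattice, which is then given by equations of its own (see also \cite{Dor,LTW}). This article concerns the second way. Three questions arise:
\begin{enumerate}
\item What form can the point symmetry algebra of a difference scheme have?
\item Which differential equations can be discretized so that infinitely many point symmetries remain?
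\item For a given equation, which subalgebras can be preserved?
\end{enumerate}

Let us recall what is known. For finite dimensional groups, invariant schemes are built from difference invariants \cite{Dor,LW} or by moving frames \cite{Ol01,BV}. For infinite dimensional ones the results that we know of concern examples. Rebelo and Valiquette \cite{RV} observed that a Virasoro pseudogroup of the Liouville equation has too few joint invariants to approximate that equation, and they replaced its action by a multipoint one. Levi, Martina and Winternitz showed that the full symmetry algebra of the same equation cannot be kept on stencils of four, six or nine points, and constructed schemes keeping a six dimensional subalgebra \cite{LMW1,LMW2}. The survey \cite{BV} lists infinite dimensional groups among the open problems of the subject.

We answer the first two questions in general, and the third for several large classes of equations. All statements are local and concern real analytic vector fields.
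\begin{enumerate}
\item Near a generic point, any symmetry algebra of a scheme lies in a space of symmetries of the same scheme of the form
\begin{equation}\label{form}
X=\sum_{b=1}^{B}f_b\bigl(\varphi_b(x,u)\bigr)\,Y_b .
\end{equation}
Here the $Y_b$ are fixed vector fields, each $\varphi_b$ is a fixed set of $s_b\ge0$ independent functions, and the $f_b$ are arbitrary (constants if $s_b=0$). This is Theorem 1.
\item A system of partial differential equations (with no first order constraints) has a discretization with an infinite dimensional point symmetry algebra if and only if it has a family of symmetries $f(\varphi)Y$ with $f$ arbitrary (Theorem 4).
\item If there is no such family, the algebras that can be preserved are exactly the finite dimensional ones (Theorems 3 and 4).
\end{enumerate}

In Section \ref{s2} we fix the definitions and reduce Theorem 1 to a linear functional equation. This equation is solved in Section \ref{s3}, which contains the main work. Section \ref{s4} is devoted to the construction of invariant schemes, to the criterion, and to examples. Open problems are collected in Section \ref{s5}.

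\section{Point Symmetries of Partial Difference Schemes}\label{s2}

\subsection{Schemes and their continuous limits}

Let $M\subset\R^n$, $n=p+q$, be an open set with coordinates $z=(x,u)$, where $x\in\R^p$ are the independent and $u\in\R^q$ the dependent variables. A \emph{stencil} is a point $(z_1,\dots,z_k)$ of $M^k$.

\head{Definition 1.} {\it A $k$-point scheme is a system of smooth equations
\begin{equation}\label{scheme}
E_a(z_1,\dots,z_k)=0
\end{equation}
of maximal rank on an open set $\Omega\subset M^k$. An analytic vector field $X$ on an open set $U\subset M$ is a symmetry of the scheme if $\pr X=(X(z_1),\dots,X(z_k))$ is tangent to the manifold \eqref{scheme} at all its points in $U^k$.}

\medskip
The system \eqref{scheme} includes both the difference equations and the equations of the lattice, however many there are. We allow $\Omega$ and $E_a$ to depend on parameters, such as a step $h$. A symmetry must then be the same vector field for all values of the parameters.

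A system of differential equations of order $m$ will be a closed analytic submanifold $\E$ of an open set $O$ in the jet space $J^m$, whose projection to $M$ is an open map. Its symmetries are the vector fields whose usual prolongations are tangent to $\E$ \cite{Olver}.

We say that a sequence of stencils \emph{tends to the jet} $j$, with base point $(x,u)$, under the following conditions. All $k$ points tend to $(x,u)$. The $\nu$-th stencil lies on the graph of a smooth function $f_\nu$. The $f_\nu$ converge in $C^\infty$ near $x$ to a function whose $m$-jet at $x$ is $j$.

\head{Definition 2.} {\it A scheme is a discretization of $\E$ if:
\begin{enumerate}
\item[\rm(C1)] whenever stencils satisfying \eqref{scheme} tend to a jet $j\in O$, we have $j\in\E$;
\item[\rm(C2)] every $j\in\E$ is the limit of such a sequence, and the sequence can be chosen as follows. For each symmetry $X$ of the scheme defined near the base point there is a $\lambda_0>0$ such that $\exp(\lambda X)$, $|\lambda|<\lambda_0$, keeps all but finitely many of the stencils in $\Omega$.
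\end{enumerate}}

The last requirement only keeps the stencils away from the boundary of $\Omega$. It holds automatically when $\Omega$ consists of all stencils with distinct $x_i$. Restrictions on the ratios of steps can be put into $\Omega$ or into the lattice equations.

\head{Lemma 1.} {\it A symmetry of a discretization of $\E$ is a symmetry of $\E$.}

\head{Proof.} Take $j\in\E$ and a sequence as in (C2). For small $\lambda$ the transformed stencils still satisfy \eqref{scheme}. They lie on the transformed graphs, so they tend to the transformed jet. By (C1) that jet lies in $\E$. \done

\subsection{The general form of the symmetry algebra}

A $k$-point scheme sees only the values of a vector field at $k$ points. This suggests the following notion.

\head{Definition 3.} {\it Let $\g$ be a linear space of analytic vector fields on a connected open set $U$. A germ $X$ at $z\in U$ belongs to the $k$-point hull $\g^{[k]}_z$ if, for all $z_1,\dots,z_k$ close enough to $z$, some element of $\g$ agrees with $X$ at these $k$ points.}

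\medskip
If $\g$ consists of symmetries of a $k$-point scheme, then so does its hull. For the Liouville pseudogroup this is the observation made in \cite{RV}, where it is related to the Lie completion of \cite{IOV}. The problem is to compute the hull in general.

\head{Theorem 1.} {\it Let $\g$ and $k$ be arbitrary. For every $z$ in a dense subset of $U$ there are finitely many analytic germs of vector fields $Y_b$ and of submersions $\varphi_b:(M,z)\to(\R^{s_b},0)$, $0\le s_b\le n$, such that $\g^{[k]}_z$ consists exactly of the fields \eqref{form}, with arbitrary analytic germs $f_b$.

In particular, if a $k$-point scheme admits $\g$, then every element of $\g$ has the form \eqref{form} near $z$, and every field \eqref{form} is a symmetry of the scheme.}

\medskip
We use two results of real analytic geometry. First, the ring $\mathcal O(C)$ of functions analytic near a closed cube $C$ is Noetherian \cite{Frisch}. Second, a compact semianalytic set is the image of a compact analytic manifold under an analytic map (the uniformization theorem, \cite[Theorem 0.1]{BM}).

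Fix a closed cube $C\subset U$. Consider all $(z_i,a_i)_{i=1}^k$, with $z_i\in C$ and covectors $|a_i|\le1$, such that
\begin{equation}\label{rel}
\sum_{i=1}^k a_i\cdot X(z_i)=0
\end{equation}
for every $X\in\g$. Finitely many $X$ suffice to define this set, because $\mathcal O(C^k)[a]$ is Noetherian. Hence it is compact and semianalytic, and is parametrized by a compact analytic manifold. By linear algebra, a germ at an interior point $z$ of $C$ is in the hull if and only if it satisfies all the relations \eqref{rel} whose points are close to $z$. Theorem 1 is therefore the case $r=n$ of Theorem 2 below.

\section{Solution of the Determining Equations}\label{s3}

\subsection{Statement and tools}

Let $\Sigma$ be a compact analytic manifold, and let $\zeta_i:\Sigma\to\R^n$ and $a_i:\Sigma\to\R^r$ be analytic. Denote by $V_z$ the space of $\R^r$-valued analytic germs $v$ at $z$ such that
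\begin{equation}\label{fe}
\sum_{i=1}^k a_i(s)\cdot v(\zeta_i(s))=0
\end{equation}
whenever all $\zeta_i(s)$ are close enough to $z$.

\head{Theorem 2.} {\it For $z$ in a dense subset of $\R^n$, the space $V_z$ consists of all sums $\sum_{b=1}^Bf_b(\varphi_b)Y_b$, with fixed germs $Y_b$, fixed submersions $\varphi_b$ to $\R^{s_b}$, and arbitrary analytic germs $f_b$.}

\medskip
Some points must be excluded, as the equation $v(s)=v(-s)$ shows at $z=0$.

The proof goes as follows.
\begin{enumerate}
\item We replace \eqref{fe} by a system of differential equations.
\item We attach to \eqref{fe} a finite set of foliations. For each of them we consider the solutions that satisfy \eqref{fe} separately on every leaf. Such solutions can be multiplied by arbitrary first integrals.
\item We show that, modulo the solutions belonging to smaller foliations, they obey a system of finite type along the leaves.
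\end{enumerate}
Passing from a functional equation to differential ones is Abel's idea, familiar in web geometry \cite{PP}. Differential modules and their descent were applied to abelian relations of codimension one webs in \cite{FP}. For constant coefficients the question is related to polynomial factors of exponential sums \cite{BD}.

Let $K$ be the field of meromorphic germs at a point $z_0$ and put $D=K[\partial_1,\dots,\partial_n]$. This ring is Noetherian. We write $\sigma(P)\in K[\kappa_1,\dots,\kappa_n]$ for the principal symbol of an operator. For a finitely generated $D$-module $\Pm$ with a good filtration, $\Ch\Pm$ is the set of homogeneous prime ideals of $K[\kappa]$ that contain $\Ann\gr\Pm$. We use the following published results.
\begin{enumerate}
\item[(A)] Over a filtered ring with commutative Noetherian graded ring, any two good filtrations are contained in each other after a bounded shift, and a good filtration induces a good one on each submodule. The set $\Ch\Pm$ does not depend on the filtration. It is the union of the sets for a submodule and for the quotient \cite[Appendix D]{HTT}.
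\item[(B)] The radical of $\Ann\gr\Pm$ is closed under the Poisson bracket \cite{Gabber}. So is every minimal prime $\p\in\Ch\Pm$: for $a,b\in\p$, expand $\{ac,bc\}$ with $c\notin\p$ lying in all other minimal primes.
\item[(C)] Let finitely many rows $P_a\in D^r$ be given, together with generators of the relations $\sum A_aP_a=0$. At every point of an open dense set near $z_0$, the system $P_av=g_a$ has an analytic solution for all analytic $g$ annihilated by these relations. This is the linear case of the Riquier--Janet existence theorem \cite{Janet}; see also \cite{Kash}.
\end{enumerate}

For a left submodule $I\subset D^r$, let $\Sol_z(I)$ be the space of analytic germs at $z$ that solve a finite set of generators. Only finitely many modules, and finitely many identities between their generators, will occur. We call $z$ \emph{generic} if it is close to $z_0$ and avoids their denominators and the exceptional sets in (C). At generic points
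\begin{equation}\label{sum}
\Sol_z(I\cap J)=\Sol_z(I)+\Sol_z(J).
\end{equation}
Indeed, let $P_a$ generate $I$, let $P'_b$ generate $J$, and let $v\in\Sol_z(I\cap J)$. A relation $\sum A_aP_a+\sum A'_bP'_b=0$ implies $\sum A'_bP'_b\in I\cap J$, so this operator annihilates $v$. By (C) the system $P_av_1=0$, $P'_bv_1=P'_bv$ has a solution, and $v=v_1+(v-v_1)$.

\subsection{Reduction to differential equations}

The set $\Delta=\{\zeta_1=\dots=\zeta_k\}\subset\Sigma$ is compact and analytic. Thus $\Delta=\rho(\Delta')$, with $\Delta'$ a compact analytic manifold and $\rho$ analytic. By Sard's theorem, any open set of $\R^n$ contains a regular value of $\pi=\zeta_1\circ\rho$. Take a small closed cube $C$ around it. Then $\pi^{-1}(C)$ is covered by finitely many charts with coordinates $(z,\beta)$, $z\in C$, in which $\pi$ is the projection. We may assume that $\rho$ maps each of them into a chart of $\Sigma$.

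In these charts put $s=\rho(z,\beta)+\e w$, with $\beta$ and the vector $w$ fixed. Eq.~\eqref{fe} becomes
\begin{equation}\label{arc}
\sum_{i=1}^k a_i(z,\e)\cdot v(\zeta_i(z,\e))=0,\qquad \zeta_i(z,0)=z,
\end{equation}
with data analytic near $C\times\{0\}$.

Let $z'$ be an interior point of $C$. By compactness of $\Sigma$, we have $v\in V_{z'}$ if and only if \eqref{fe} holds near each point of $\Delta$ over $z'$. An analytic germ that vanishes on all lines through a point is zero. Hence $v\in V_{z'}$ if and only if all the relations \eqref{arc} hold near $(z',0)$.

The Taylor coefficients of \eqref{arc} in $\e$ are differential equations with coefficients in $\mathcal O(C)$. The ring $\mathcal O(C)[\partial]$ is left Noetherian, since its graded ring is. Consequently \emph{finitely many relations \eqref{arc} define $V_z$ at all interior points of $C$}. We keep only these.

\subsection{Foliations and split systems}

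By a \emph{pair} we mean two indices $i,j$ in one of the relations \eqref{arc}. For each pair we define a map $\psi_{ij}$ and a vector field $X_{ij}=\sum_\mu\e^\mu X_{ij,\mu}$ in the variables $z$ by
\begin{equation}\label{psi}
\zeta_j(z,\e)=\psi_{ij}(\zeta_i(z,\e),\e),\qquad(\partial_\e-X_{ij})\psi_{ij}=0 .
\end{equation}
For any set of pairs, the corresponding fields $X_{ij,\mu}$ generate a Lie algebra. It has constant rank, and so defines a foliation, on an open dense subset of $C$. Choose $z_0$ at which all these finitely many foliations are regular, and form $K$ and $D$ at this point.

Let $\mathcal F$ be the set of these foliations, together with the foliation $F_{\rm top}$ that has a single leaf. The empty set of pairs gives the foliation $0$ by points. We identify a foliation with the $K$-space of its tangent vector fields.

For $F\in\mathcal F$ write $i\sim_Fj$ if all $X_{ij,\mu}$ lie in $F$. Let $y$ be a complete set of first integrals of $F$. The function $y\circ\psi_{ij}$ is the only solution of $(\partial_\e-X_{ij})g=0$ that equals $y$ at $\e=0$. Hence
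\begin{equation}\label{leaf}
i\sim_Fj\quad\Longleftrightarrow\quad y\circ\zeta_i=y\circ\zeta_j ,
\end{equation}
and $\sim_F$ is an equivalence relation.

The \emph{$F$-split system} is obtained by requiring, in each relation \eqref{arc}, that the sum over each class of $\sim_F$ vanish separately. Let $V_z^F$ be its space of solutions, and let $I_F\subset D^r$ be generated by its Taylor coefficients. At generic points $V^F_z=\Sol_z(I_F)$. We have $V^{F_{\rm top}}_z=V_z$, and $F'\subset F$ implies $I_F\subset I_{F'}$. By \eqref{leaf} a factor $f(y)$ can be taken out of each sum. So $V_z^F$ is a module over the ring $\mathcal O_y$ of analytic germs in $y$.

\subsection{Separation of the classes}

The next lemma shows that splitting a relation further changes nothing at those $\p$ which distinguish the new classes.

\head{Lemma 2.} {\it Let $F'\subset F$ belong to $\mathcal F$ and let $\p\subset K[\kappa]$ be a homogeneous prime. Suppose that for every pair with $i\sim_Fj$ and $i\not\sim_{F'}j$ some $\sigma(X_{ij,\mu})$ is not in $\p$. Then $\p\notin\Ch(I_{F'}/I_F)$.}

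\head{Proof.} {\it (a) Shift operators.} Put
\[
\M=D^r/I_F,\quad L=K((\e)),\quad D_L=L[\partial_1,\dots,\partial_n],\quad R=D_L[\partial_\e].
\]
The formal Laurent series $\M((\e))$ form an $R$-module. It contains $\N=L\otimes_K\M$ as a submodule. For a map $\zeta(z,\e)$ with $\zeta(z,0)=z$, consider
\[
T_\zeta=\sum_\alpha\frac{(\zeta-z)^\alpha}{\alpha!}\,\partial^\alpha\in1+\e D[[\e]].
\]
This operator acts on functions by substitution of $\zeta$, and it acts invertibly on $\M((\e))$. By the chain rule, conjugation by $T_\zeta$ is an automorphism of $L$, of $D_L$ and of $R$. It does not change the lowest $\e$-coefficient of an operator in $D_L$. Writing $T_i=T_{\zeta_i}$, we obtain from \eqref{psi}
\begin{equation}\label{conj}
T_i^{-1}T_j=T_{\psi_{ij}},\qquad T_{\psi_{ij}}\,\partial_\e\,T_{\psi_{ij}}^{-1}=\partial_\e-X_{ij}.
\end{equation}
Each $T_\zeta$ carries $R$-submodules to $R$-submodules, and isomorphic subquotients to isomorphic subquotients.

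Every $R$-submodule of $\N$ has the form $L\otimes\M_1$ with $\M_1\subset\M$. To see this, fix a $K$-basis of $\M$. The submodule is spanned over $L$ by its elements of minimal support, normalized to have one coordinate equal to $1$. The $\e$-derivative of such an element has smaller support and so vanishes. Thus the element lies in $\M$. It follows that every subquotient of $\N$ is of the form $L\otimes\Pm$, with $\Pm$ a finitely generated $D$-module.

Call an operator in $D$ \emph{admissible} if its symbol is not in $\p$. Call an operator in $D_L$ admissible if its lowest $\e$-coefficient is. Products of admissible operators are admissible. Call an $R$-module \emph{negligible} if each of its elements is annihilated by an admissible operator. This property is preserved by extensions and by the maps $T_\zeta$.

\smallskip
{\it (b) If $\p\notin\Ch\Pm$, then $L\otimes\Pm$ is negligible.} Let $\Pm_l$ be a good filtration. There is an admissible $S\in D$, of some order $d$, with $S\Pm_l\subset\Pm_{l+d-1}$ for all $l$. Put $L_0=K[[\e]]$. The spaces $L_0\otimes\Pm_l$ form a good filtration over $L_0[\partial]$, and $S$ raises it by at most $d-1$.

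After multiplication by a power of $\e$, a given element $v$ lies in some $L_0\otimes\Pm_{l_0}$. Then $S^Nv\in L_0\otimes\Pm_{l_0+Nd-N}$. By (A), applied to the submodule $L_0[\partial]v$, we have $S^Nv=S_Nv$ with $S_N\in L_0[\partial]$ of order at most $Nd-N+\text{const}$. For large $N$ the $\e^0$-coefficient of $S^N-S_N$ has symbol $\sigma(S)^N$. This operator is admissible and annihilates $v$.

\smallskip
{\it (c) If some $\sigma(X_{ij,\mu})\notin\p$, then an $R$-module isomorphic to a subquotient of both $T_i\N$ and $T_j\N$ is negligible.} Apply $T_i^{-1}$. By (a) the module becomes $L\otimes\Pm$. It has the good filtration $H_l=L\otimes\Pm_l$, which is stable under $\partial_\e$.

The module is also a subquotient of $T_{\psi_{ij}}\N$. By (a) and \eqref{conj} it is generated over $D_L$ by finitely many elements annihilated by $W=\partial_\e-X_{ij}$. They define a second good filtration. This one is stable under $W$, because commutation with $W$ does not raise the order in $D_L$. Comparing the two filtrations by (A), we find a constant $c$ with
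\[
W^NH_l\subset H_{l+c}\qquad\text{for all }N,\ l .
\]
On the other hand $W^Nv\equiv(-X_{ij})^Nv$ modulo $H_{l+N-1}$ for $v\in H_l$. Thus $\sigma(X_{ij})^{c+1}$ annihilates $L\otimes\gr\Pm$, and all its $\e$-coefficients lie in $\Ann\gr\Pm$.

If $\p$ were in $\Ch\Pm$, then $\sigma(X_{ij})$ would be nilpotent in the domain $(K[\kappa]/\p)((\e))$. It would then be zero there, against the assumption. So $\p\notin\Ch\Pm$, and (b) applies.

\smallskip
{\it (d) Conclusion.} Let $\mathbf e$ be the column of standard generators of $\M$. Let $\gamma'$ be a class of $\sim_{F'}$ inside a class $\gamma$ of $\sim_F$. By the definition of $I_F$,
\[
A:=\sum_{i\in\gamma'}a_i\cdot T_i\mathbf e=-\sum_{j\in\gamma\setminus\gamma'}a_j\cdot T_j\mathbf e .
\]
The $\e$-coefficients of all such elements $A$ generate $I_{F'}/I_F$. Now $A$ lies in
\[
\Bigl(\sum_{i\in\gamma'}T_i\N\Bigr)\cap\Bigl(\sum_{j\in\gamma\setminus\gamma'}T_j\N\Bigr).
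\]
This module has one finite filtration whose factors are subquotients of the $T_i\N$, and another whose factors are subquotients of the $T_j\N$. By Schreier's refinement theorem it has a finite filtration whose factors are of both kinds. By (c) it is negligible. Hence $SA=0$ for some admissible $S\in D_L$.

Let $\M_0$ be the set of $v\in\M$ annihilated by an admissible operator of $D$. Equivalently, $\p\notin\Ch(Dv)$, so $\M_0$ is a submodule by (A). Suppose that $A_\mu$ is the first coefficient of $A$ outside $\M_0$, and let $S_0$ be the lowest coefficient of $S$. Reducing $SA=0$ modulo $\M_0$ gives $S_0A_\mu\in\M_0$. Then $A_\mu\in\M_0$, a contradiction. So the finitely generated module $I_{F'}/I_F$ lies in $\M_0$, and the lemma follows. \done

For $F\in\mathcal F$ put
\[
J_F=\bigcap_{F'\in\mathcal F,\ F'\subsetneq F}I_{F'},
\]
with $J_0=D^r$.

\head{Lemma 3.} {\it Every prime in $\Ch(J_F/I_F)$ contains the symbols of all vector fields in $F$.}

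\head{Proof.} It is enough to consider a minimal prime $\p$. Select the pairs $i\sim_Fj$ for which all $\sigma(X_{ij,\mu})$ lie in $\p$. Let $F'\subset F$ be the foliation that they generate. By (B), $\p$ contains the symbols of all iterated commutators of these fields, and hence of all fields in $F'$. A pair with $i\sim_Fj$ and $i\not\sim_{F'}j$ was not selected. So Lemma 2 gives $\p\notin\Ch(I_{F'}/I_F)$. If $F'\ne F$, then $J_F/I_F\subset I_{F'}/I_F$, which contradicts the choice of $\p$. Thus $F'=F$. \done

\subsection{Integration along the leaves}

We can now finish the proof of Theorem 2. Fix $F$ and choose coordinates $(\theta,y)$ in which $F$ is spanned by the $\partial_\theta$. By \eqref{leaf}, the modules $I_F$ and $J_F$ are stable under right multiplication by the functions $y$, and hence under commutation with them.

Write an element of either module as $\sum_\beta\partial_y^\beta P_\beta$, with $P_\beta\in K[\partial_\theta]^r$. Repeated commutation with $y$ extracts the $P_\beta$, starting from the highest $|\beta|$. Therefore
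\[
I_F=\bigoplus_\beta\partial_y^\beta I^0,\qquad J_F=\bigoplus_\beta\partial_y^\beta J^0,
\]
where $I^0\subset J^0$ consist of operators without $\partial_y$. For the filtration by order this gives
\[
\gr(J_F/I_F)=K[\kappa_y]\otimes\gr(J^0/I^0).
\]
By Lemma 3 the symbols $\kappa_\theta$ act nilpotently on this module. Since $\gr(J^0/I^0)$ is finitely generated over $K[\kappa_\theta]$, the space $J^0/I^0$ has finite dimension over $K$.

Let $P_1,\dots,P_d\in J^0$ represent a basis, and let $z$ be generic. For $v\in V^F_z$ the column $g=(P_av)$ satisfies equations $\partial_{\theta^c}g=A_cg$ with analytic matrices $A_c$. So $g$ is determined by its restriction to the transversal $\theta=\theta(z)$. The map sending $v$ to this restriction is an $\mathcal O_y$-linear map $V_z^F\to\mathcal O_y^{\,d}$. Its kernel is $\Sol_z(J_F)$, which by \eqref{sum} is the sum of the $V_z^{F'}$ with $F'\subsetneq F$. Its image is finitely generated, since $\mathcal O_y$ is Noetherian. We obtain
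\[
V^F_z=\sum_b\mathcal O_y\,Y_{F,b}+\sum_{F'\subsetneq F}V_z^{F'}
\]
with finitely many $Y_{F,b}$. For $F=F_{\rm top}$ we have $\mathcal O_y=\R$. Induction over the finite set $\mathcal F$ gives the required form of $V_z$. The cube $C$ was chosen inside an arbitrary open set, so such points $z$ are dense. This proves Theorems 2 and 1. \done

\section{Symmetry Preserving Discretization of Partial Differential Equations}\label{s4}

Throughout this section $p\ge2$. We first construct invariant schemes, then state the criterion, and then apply it.

\subsection{Construction of invariant schemes}

Write $x=(t,x')$, where $t$ is one of the independent variables.

\head{Theorem 3.} {\it Let $\g$ be a Lie algebra of symmetries of $\E$ on a box $U$. Suppose that $\g$ is finite dimensional, or else that it consists of the fields
\begin{equation}\label{one}
X=\sum_{a=1}^dc_aX_a+\sum_{b=1}^Bf_b(t)Y_b
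\end{equation}
with arbitrary constants $c_a$ and analytic functions $f_b$. In the second case assume that $Xt$ depends only on $t$ for all $X\in\g$, and that the $Y_b$ are linearly independent over $\R$ on the slice $t=0$. Then every jet $j_0\in\E$ over this slice has a neighbourhood in which $\E$ has a discretization admitting $\g$.}

\medskip
The finite dimensional case is essentially the known one \cite{Ol01,BV}. It is the case $B=0$ of the proof, with condition \eqref{layer} omitted. As in \cite{BP,RV}, we use computational variables.

\head{Proof.} {\it (a) The number of time layers.} Shrinking $U$ and discarding some $X_a$, we may assume that no nontrivial combination of the $X_a$ equals $\sum f_b(t)Y_b$ near $t=0$. Let $\g_l$ be the finite dimensional space of fields \eqref{one} whose $f_b$ are polynomials of degree at most $l$. We claim that for large $l$ no nonzero element of $\g_l$ is $O(t^{l+1})$.

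By independence, $\sum f_bY_b=O(t^{l+1})$ implies $f_b=O(t^{l+1})$. The vectors $c$ that occur in fields of order $O(t^{l+1})$ form subspaces decreasing with $l$. If $c$ lies in all of them, then $\sum c_aX_a+\sum f_bY_b=0$ for some formal series $f_b$. Evaluate $B$ suitable components at suitable fixed values of $(x',u)$ and solve by Cramer's rule. This shows that the series converge, so $c=0$. The claim follows, and we fix such an $l\ge m$.

\smallskip
{\it (b) The stencil.} The Taylor coefficients in $t$, up to order $l$, of the fields in $\g_l$ span a finite dimensional space of analytic vector functions on the slice. Evaluation at sufficiently many points is injective on this space, and by analyticity the tuples of points for which this is true are dense. Choose such points close to distinct points of the graph of the Taylor polynomial of $j_0$, away from its base point $(x_0,u_0)$. A small polynomial correction gives a function $f$, with jet $j_0$, whose graph passes through them.

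Put $z(s)=(x_0+s,f(x_0+s))$. For $0\ne X\in\g_l$, the first nonzero Taylor coefficient of $X$ in $t$ does not vanish identically on this graph. So $X(z(s))$ is not $O(s_1^{l+1})$. Hence for some $N\ge m$ the map
\begin{equation}\label{inj}
X\mapsto\bigl(\partial_s^\alpha X(z(s))|_{s=0}\bigr)_{\alpha\in\Lambda},\qquad
\Lambda=\{(\alpha_1,\alpha'):\alpha_1\le l,\ |\alpha'|\le N\},
\end{equation}
is injective on $\g_l$.

Take stencils $(z_\alpha)_{\alpha\in\Lambda}$ and a parameter $h>0$. As coordinates use $w_\alpha=h^{-|\alpha|}\delta^\alpha z$, where $\delta^\alpha$ are the forward differences at $\alpha=0$. Newton's interpolation polynomial $P_{w,h}(s)$ satisfies $P_{w,h}(h\alpha)=z_\alpha$ and is polynomial in $(w,h)$.

The components $h^{-|\alpha|}\delta^\alpha(X\circ P_{w,h})$ of $\pr X$ are averages of $\partial^\alpha_s(X\circ P_{w,h})$. Hence they are analytic in $(w,h)$ up to and including $h=0$. At $h=0$ we recover the usual prolongation to jets of parametrized submanifolds. Let $w^*$ be the jet of $z(s)$.

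\smallskip
{\it (c) The scheme.} Impose flat time layers,
\begin{equation}\label{layer}
t(z_{(\alpha_1,\alpha')})=t(z_{(\alpha_1,0)}).
\end{equation}
This defines a linear subspace $\Pi$ of the $w$-space, independent of $h$. All $\pr X$ are tangent to it, because $Xt$ depends only on $t$.

On a stencil in $\Pi$, each $f_b$ can be replaced by its interpolation polynomial of degree $l$. So for $h\neq0$ the prolongations of $\g$ and of $\g_l$ span the same distribution, which is therefore involutive. By \eqref{inj} the span of $\pr\g_l$ has constant rank near $(w^*,0)$, and by continuity it is involutive at $h=0$ as well. The Frobenius theorem gives coordinates $(\theta,I,h)$ on $\Pi\times\R$ near $(w^*,0)$ in which the leaves are $(I,h)=\text{const}$.

At $h=0$ the natural map $\Pi\to J^m$ is a submersion, since graphs parametrized by $x$ give a section through $w^*$. The preimage of $\E$ is invariant. It is thus given by independent equations $G(I(w,0))=0$. Our scheme consists of \eqref{layer} and
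\[
G(I(w,h))=0,
\]
for small $h>0$. Its domain $\Omega$ is a small ball around $w^*$, whose closure meets $\Pi$ inside the coordinate patch. The scheme admits $\g$ by construction.

\smallskip
{\it (d) The continuous limit.} Let stencils of the scheme, lying on graphs of $f_\nu\to\tilde f$, tend to a jet. Their diameters are at least a constant times $h$, so $h\to0$. Along a subsequence $w$ converges, and its limit satisfies $G(I(w,0))=0$. Write $P_{w,h}=(x(s),u(s))$. The function $u(s)-f_\nu(x(s))$ vanishes at the nodes $h\alpha$, so its limit has zero derivatives of all orders $\alpha\in\Lambda$ at $s=0$. Hence the graph of $\tilde f$ has the same $m$-jet as $P_{w,0}$, and this jet lies in $\E$. This is (C1).

Conversely, lift a jet $j\in\E$ near $j_0$ to a point $w\in\Pi\cap\Omega$. Keep $(\theta,I)$ fixed and let $h\to0$. The resulting stencils lie on the images of the $P_{w,h}$, which are converging graphs, so the stencils tend to $j$. Since every $\pr X$ is analytic up to $h=0$, its flow keeps them in $\Omega$ for a time independent of $h$. This is (C2). \done

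\subsection{A criterion}

\head{Definition 4.} {\it A germ of a symmetry $Y\ne0$ of $\E$ is of d'Alembert type if there is a function $\varphi(x,u)$ with $d\varphi\ne0$ such that $f(\varphi)Y$ is a symmetry for every analytic $f$.}

\medskip
By analyticity, all $\varphi^\nu Y$ are then symmetries on one fixed connected piece of $\E$. So are all $f(\varphi)Y$, because the invariance condition at a point involves only finitely many derivatives of $f$.

\head{Theorem 4.} {\it
\begin{enumerate}
\item If a discretization of $\E$ admits an algebra $\g$, then at each point of a dense set $\g$ is finite dimensional modulo the linear span of the d'Alembert symmetries of $\E$.
\item Let the projection $\E\to J^1$ be open. Some open part of $\E$ has a discretization with an infinite dimensional point symmetry algebra if and only if some open part of $\E$ has a symmetry of d'Alembert type.
\end{enumerate}}

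\head{Proof.} By Theorem 1 and Lemma 1, all fields \eqref{form} are symmetries of $\E$. Each nonzero term with $s_b\ge1$ is of d'Alembert type, and the other terms span a finite dimensional space. Since analytic fields are determined by their germs, this proves the first statement and the necessity in the second.

Now let $(\varphi,Y)$ be as in Definition 4 and put $a=Y\varphi$. If $a\equiv0$, the fields $f(\varphi)Y$ commute. Otherwise pass to a region where $a\ne0$. For functions $f,g$ of $\varphi$ we have
\[
[fa^\nu Y,\,gY]-[ga^\nu Y,\,fY]=2(fg'-gf')\,a^{\nu+1}Y .
\]
Taking $f=1$, we see by induction that all $g(\varphi)a^\nu Y$ are symmetries. At each point $1/a$ agrees to order $m$ with a polynomial in $a$. So all $g(\varphi)Y/a$ are symmetries too, and we may assume $Y\varphi=1$.

In both cases the fields $f(\varphi)Y$ form a Lie algebra and send $\varphi$ to functions of $\varphi$. Since $\E\to J^1$ is open, there is a jet in $\E$ at whose base point $Y\ne0$ and on whose tangent plane $d\varphi\ne0$. After a point transformation, $\varphi$ is an independent variable $t$ that vanishes at this base point. Theorem 3 now applies. \done

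\subsection{Examples}

In Examples 1--4 we show that there are no symmetries of d'Alembert type. By Theorems 3 and 4, \emph{an algebra of point symmetries of any of these equations can then be preserved locally if and only if it is finite dimensional}.

In all four cases $\E\to J^1$ is open, and every jet of $\E$ belongs to an analytic solution by the Cauchy--Kovalevskaya theorem. Suppose that $(\varphi,Y)$ exists, and let $Q$ be the characteristic of $Y$. Choose a solution and a point at which $Q\ne0$ and the total gradient $D\varphi$ is nonzero. If $\ell$ is the linearization of the equation on this solution, then
\begin{equation}\label{lin}
\ell\bigl(f(\varphi)Q\bigr)=0
\end{equation}
for all $f$. The coefficient of each derivative of $f$ must vanish separately. The coefficient of $f^{(m)}$ is the principal symbol of $\ell$ at $D\varphi$, applied to $Q$.

\medskip\noindent
1. \textit{Determined elliptic systems of order $m\ge2$.}

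The principal symbol is invertible at $D\varphi\ne0$. Hence $Q=0$, a contradiction.

\medskip\noindent
2. \textit{Evolution systems.}

Consider $u_t=F$ of order $m\ge2$, with the spatial principal symbol invertible at all nonzero real covectors. This includes the heat and Schr\"odinger equations, and every scalar equation $u_t=F(t,x,u,\dots,u_{mx})$ with $\partial F/\partial u_{mx}\ne0$. The coefficient of $f^{(m)}$ shows that the spatial gradient of $\varphi$ vanishes on the solution. The coefficient of $f'$ is then $Q\,D_t\varphi$, which is not zero.

\medskip\noindent
3. \textit{The equations $u_{xy}=F(x,y,u)$ with $F_u\ne0$.}

The coefficient of $f''$ gives $D_x\varphi\,D_y\varphi=0$, say $D_y\varphi=0$. The coefficient of $f'$ gives $D_yQ=0$. Then $\ell Q=-F_uQ\ne0$, contradicting \eqref{lin}.

For the Liouville equation $u_{xy}=e^u$ the symmetries are $f(x)\partial_x+g(y)\partial_y-(f'+g')\partial_u$. By Lie's theorem, a finite dimensional algebra of analytic vector fields on an interval has dimension at most three. So no discretization has more than six independent point symmetries. The algebra $sl(2,\R)\oplus sl(2,\R)$ kept in \cite{LMW1} has the largest possible dimension on every stencil and every lattice.

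\medskip\noindent
4. \textit{The Kadomtsev--Petviashvili equation.}

For $(u_t+uu_x+u_{xxx})_x\pm u_{yy}=0$ we have
\[
\ell v=v_{xt}+(uv)_{xx}+v_{xxxx}\pm v_{yy}.
\]
The coefficients of $f''''$, $f''$ and $f'$ give in turn $D_x\varphi=0$, $D_y\varphi=0$ and $D_xQ=0$. The last equation holds for all solutions with nearby jets, and hence on an open subset of $J^2$. This forces $Y=\eta(t,y)\partial_u$. Then $\ell Q=u_{xx}\eta\pm\eta_{yy}=0$ gives $\eta=0$. Thus no infinite dimensional subalgebra of the Kac--Moody--Virasoro algebra of this equation survives in any scheme, not even an abelian one.

\medskip\noindent
5. \textit{The Navier--Stokes and Euler equations in three dimensions.}

Let $u$ be the velocity and $P$ the pressure of an incompressible fluid. The point symmetries are known \cite{Lloyd,Olver}. Their $t$-, $x$- and $u$-components have the form
\[
\tau=c_0+c_1t,\qquad\xi=Ax+\alpha(t),\qquad\eta=\tilde Au+\alpha'(t),
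\]
with constant matrices $A$ and $\tilde A$. Those with $\tau=0$ and $\xi=0$ are the pressure shifts $f(t)\partial_P$, which form an ideal.

Let $Y$ be of d'Alembert type. All $\varphi^\nu\tau$ are affine functions of $t$, so $\tau=0$. Suppose $\xi\ne0$. All $\varphi^\nu\xi$ have the above form, so $\varphi=\varphi(t)$ and $A=0$. The $u$-component of $\varphi Y$ then gives $(\varphi\alpha)'=\varphi\alpha'$, that is $\alpha=0$, a contradiction. Hence the d'Alembert symmetries are exactly the pressure shifts.

If an algebra is finite dimensional modulo the pressure shifts, adding all of them gives an algebra of the form \eqref{one}. By Theorems 3 and 4, \emph{a symmetry algebra can be preserved locally if and only if it is finite dimensional modulo the pressure shifts}. In particular, no scheme is invariant under the passage to all accelerated frames.

\medskip\noindent
6. \textit{The wave equation $u_{xy}=0$.}

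The familiar scheme
\[
u_{11}-u_{10}-u_{01}+u_{00}=0,\qquad x_{i0}=x_{i1},\qquad y_{0j}=y_{1j}\qquad(i,j=0,1)
\]
admits the fields
\[
f_1(x)\partial_x+f_2(y)\partial_y+\bigl(f_3(x)+f_4(y)+cu\bigr)\partial_u .
\]
So several different functions $\varphi_b$, together with constants, do occur in \eqref{form}.

\section{Conclusions and Open Problems}\label{s5}

The symmetry algebra of a differential equation may involve derivatives of arbitrary functions, or solutions of auxiliary equations such as the heat or Laplace equation. By Theorem 1 neither feature is essential for a difference scheme. A scheme that admits such an algebra also admits its hull, in which the functions are free and undifferentiated. If the hull is too large for the differential equation, no invariant discretization exists. One must then settle for a subalgebra, or use generalized symmetries, the other approach of \cite{LW}.

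Our results have definite limits. They concern analytic vector fields that do not depend on the step or on the lattice index, and they hold near generic points. The schemes of Theorem 3 are consistent and invariant, but they leave the lattice free apart from the time layers, and we make no claim about their stability.

Several questions remain open. We have not decided which algebras \eqref{form} with several different foliations can be realized on one lattice. We expect this to involve closure conditions for the corresponding webs. It would be useful to know the smallest stencil that preserves a given finite dimensional subalgebra, for instance for the Kadomtsev--Petviashvili equation. Finally, differential--difference equations can keep Virasoro symmetries in their continuous variables, as the two dimensional Toda lattice does \cite{LW}. A version of Theorem 2 with derivatives in those variables would describe all such algebras.

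\end{document}
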